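\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qi}{\mathrm{qi}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\geb}{\textrm{-}\mathrm{gebras}}

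\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{\sc Remark}

\title{Deligne $\infty$-groupoids and the localisation of homotopy gebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos and Vallette identified the Deligne groupoid of a type of homotopy bialgebras with its groupoid of $\infty$-isotopies. We extend this result to a description of the whole homotopy theory. For any conilpotent dg coproperad $\C$, the $\infty$-category obtained from $\Omega\C$-gebras and their strict morphisms by inverting the quasi-isomorphisms is the simplicial category of $\infty$-morphisms, and the fibres of its forgetful functor are the Deligne $\infty$-groupoids. We also determine this localisation by a universal property, for cofibrant props over any commutative ring. Throughout, operations without inputs and operations without outputs are not both allowed. We show that this hypothesis cannot be removed.
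\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf The Deligne groupoid}
Let $\C$ be a conilpotent dg coproperad over a field $\kk$ of characteristic $0$ and let $A$ be a chain complex. The $\Omega\C$-gebra structures on $A$ are the Maurer--Cartan elements of a convolution dg Lie algebra $\g_{\C,A}$. By integrating this Lie algebra \cite{CV25I}, Campos and Vallette obtained in \cite[Theorem~1.2]{CV25} an isomorphism
\begin{equation}\label{eq:CV}\tag{$*$}
\mathrm{Deligne}(\g_{\C,A})\cong\left(\Omega\C\textrm{-gebra structures on }A,\ \infty\textrm{-isotopies}\right).
\end{equation}
In this statement, the underlying complex is fixed, all the morphisms are invertible, and the homotopies between morphisms are not recorded. Our aim is to lift these three restrictions. In other words, we compute the $\infty$-category $\Omega\C\geb\,[\qi^{-1}]$ obtained from gebras and their strict morphisms by inverting the quasi-isomorphisms. For algebras over an operad, one would use a model structure. None is available here, since gebras over a properad have in general neither products nor free objects.

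\medskip

\paragraph*{\bf The localisation theorem}
Hoffbeck, Leray and Vallette introduced the $\infty$-morphisms of gebras in \cite{HLV19}. Following the operadic work \cite{DHR15}, they organised them into a simplicial category in \cite{HLV25}. We recall this construction, denoted here by $\G_\bullet$, in Definition~\ref{def:simplicial}. They proved that two gebras are related by a zig-zag of quasi-isomorphisms if and only if they are related by an $\infty$-quasi-isomorphism. They also proved that taking connected components yields the ordinary localisation of the category of $\infty$-morphisms. We show that $\G_\bullet$ is the entire $\infty$-categorical localisation, and that strict morphisms already suffice to produce it.

\medskip

\textbf{Theorem \ref{thm:Loc}.}
\emph{The canonical functors are equivalences of $\infty$-categories}
\[
\Omega\C\geb\,[\qi^{-1}]\xrightarrow{\ \simeq\ }
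\infty\textrm{-}\Omega\C\geb\,[\infty\textrm{-}\qi^{-1}]\xrightarrow{\ \simeq\ }\N(\G_\bullet)\ .
\]

\paragraph*{\bf The Deligne $\infty$-groupoid}
The gebra structures on $A$ and the simplices of $\G_\bullet$ with first component $\id_A$ form a simplicial groupoid $\Iso_\bullet(A)$. The isomorphism \eqref{eq:CV} describes its part of simplicial degree $0$. Its homotopy type and its place in the localisation are as follows.

\medskip

\textbf{Theorem \ref{thm:Deligne}.}
\emph{For any chain complex $A$, there are equivalences}
\[
\MC_\bullet(\g_{\C,A})\ \simeq\ \N\big(\Iso_\bullet(A)\big)\ \simeq\
\Omega\C\geb\,[\qi^{-1}]\times_{\mathcal{D}(\kk)}\{A\}\ .
\]

The closest earlier result is due to Yalin \cite[Theorem~0.1]{Yal15}, after Rezk in the operadic case. It identifies the left-hand side with a homotopy fibre between the nerves of the subcategories of quasi-isomorphisms, and so it does not involve the non-invertible morphisms. The first equivalence is a counterpart of Hinich's comparison of $\MC_\bullet$ with a simplicial Deligne groupoid \cite{Hin04}.

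\medskip

\paragraph*{\bf Cofibrant props}
The description of the fibres is the case $K=\Delta^0$ of a universal property which requires neither a coproperad nor a field. A diagram $x$ in the derived $\infty$-category has a derived endomorphism prop $\mathrm{REnd}_x$, made up of the coherent natural transformations $x^{\otimes n}\to x^{\otimes m}$.

\medskip

\textbf{Theorem \ref{thm:Universal}.}
\emph{Let $\PP$ be a half-reduced cofibrant dg prop over a commutative ring $\kk$, and consider its gebras in cofibrant complexes. For any simplicial set $K$ and any $x\colon K\to\mathcal{D}(\kk)$,}
\[
\big\{\textrm{lifts of $x$ to }\PP\geb\,[\qi^{-1}]\big\}\ \simeq\ \Map(\PP,\mathrm{REnd}_x)\ .
\]

This is a rectification theorem: strict gebras and strict morphisms model all homotopy coherent diagrams of homotopy coherent gebras. For algebras over operads, rectification is classical, see \cite{Hin15}. For coalgebras over a cofibrant operad and over a field, it was recently proved by Petersen, Roca i Lucio and Yalin \cite{PRY26}, who expect a version over arbitrary rings. Theorem~\ref{thm:Universal} allows several inputs and several outputs at once, over any commutative ring. It is stated in terms of dg props, and we do not carry out a comparison with the pro-comonadic definition of coherent coalgebras used in \emph{loc.\ cit.} Proposition~\ref{prop:Counter} shows that Theorems~\ref{thm:Universal} and~\ref{thm:Deligne} become false if the half-reducedness hypothesis is dropped.

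\medskip

\paragraph*{\bf Method}
We use the frames that Szumi{\l}o introduced for cofibration categories \cite{Szu14}, see also \cite{KS15,Hei20}, together with Fresse's endomorphism props of diagrams \cite{Fre10}. Gebras lack the colimits on which the theory of frames normally relies. The substitute is Lemma~\ref{lem:Tensor}: on a category of simplices, the positive tensor powers of a cofibrant diagram are cofibrant. So one can build diagrams of complexes first and put strict gebra structures on them afterwards.

\medskip

\paragraph*{\bf Range of applications}
Theorems~\ref{thm:Loc} and~\ref{thm:Deligne} hold under the same hypotheses as \eqref{eq:CV}. They thus cover, among others, the homotopy versions of Lie bialgebras, involutive Lie bialgebras, Frobenius bialgebras and double Poisson gebras. Theorem~\ref{thm:Universal} also covers cofibrant models which are not cobar constructions. We make no claim about gebras over non-cofibrant props.

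\medskip

\paragraph*{\bf Conventions}
Complexes are unbounded and homologically graded. An operation of arity $(m,n)$ has $m$ outputs and $n$ inputs. A prop or a (co)properad is \emph{right reduced} if it vanishes for $n=0$, apart from the scalars $\PP(0,0)=\kk$ of a prop. It is \emph{left reduced} if the same holds for $m=0$, and \emph{half-reduced} in either case. Coproperads are half-reduced, as in \cite{HLV19,HLV25} and hence in \cite{CV25}.

Our $\infty$-categories are quasi-categories and categories are identified with their nerves. We write $\N$ for the coherent nerve and $\mathsf{M}[w^{-1}]$ for the $\infty$-categorical localisation. Large objects are regarded as small in a larger universe.

\section{Diagrams on the category of simplices}\label{sec:Diagrams}

For a simplicial set $K$, let $DK$ be the category whose objects are the simplices of $K$, degenerate or not. A morphism from $\tau\in K_q$ to $\sigma\in K_p$ is an increasing injection $\iota\colon[q]\to[p]$ such that $\iota^*\sigma=\tau$. The slice over $\sigma$ is thus the poset of non-empty subsets $S\subset[p]$, and we denote the corresponding faces by $\sigma|S$. The \emph{last vertex map} $\lambda=\lambda_K\colon DK\to K$ sends a chain $\sigma_0\to\cdots\to\sigma_r$ to the $r$-simplex spanned in $\sigma_r$ by the last vertices of the $\sigma_j$.

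\begin{definition}[Homotopical functor]
A morphism of $DK$ is \emph{marked} if its image under $\lambda$ is a degenerate edge. A functor on $DK$ is \emph{homotopical} if it sends marked morphisms to (weak) equivalences.
\end{definition}

The following fact is well known in several variants. We include a proof of the one we need.

\begin{lemma}\label{lem:Last}
For any $\infty$-category $\mathcal{E}$, the map $\lambda^*$ is an equivalence from $\Fun(K,\mathcal{E})$ to the full subcategory $\Fun^h(DK,\mathcal{E})$ of homotopical functors.
\end{lemma}

\begin{proof}
For $K=\Delta^n$, an object of $DK$ is a non-empty non-decreasing word $z$ in the letters $0,\dots,n$, and $\lambda(z)$ is its last letter. The functor $e(i)=01\cdots i$ satisfies $\lambda e=\id$. Let $z^+$ be obtained from $z$ by adding one copy of each of the letters $0,\dots,\lambda(z)$, after the copies already present. The inclusions $z\to z^+\leftarrow e\lambda(z)$ are natural and marked. So $e^*$ is inverse to $\lambda^*$.

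In general, the set of $r$-simplices of $DK$ is the disjoint union of the sets $K_{p_r}$ over the chains of injections $[p_0]\to\cdots\to[p_r]$. Hence $D$ preserves colimits and monomorphisms of simplicial sets. Moreover, a functor is homotopical as soon as it inverts the morphisms which preserve the last vertex and the morphisms $x\to s_0x$, for $x\in K_0$. Indeed, any other marked morphism $\tau\to\sigma$ fits into an equality $(x\to\tau\to\sigma)=(x\to s_0x\to\sigma)$ in which $x\to\tau$ and $s_0x\to\sigma$ preserve the last vertex. So being homotopical can be tested on the simplices $\Delta^p\to K$.

It follows that both $\Fun(-,\mathcal{E})$ and $\Fun^h(D-,\mathcal{E})$ send colimits to limits and monomorphisms to isofibrations. We conclude by induction on the skeleta of $K$.
\end{proof}

Until the end of Section~\ref{sec:Rect}, $\kk$ is a commutative ring and $\V$ is a symmetric monoidal dg category over $\kk$ with finite sums, shifts and cones. Its \emph{morphisms} are the closed maps of degree $0$ and its \emph{weak equivalences} $w$ are the homotopy equivalences. A \emph{trivial fibration} is a weak equivalence which admits a section. Both classes are stable under tensor products. The main example is the category of cofibrant complexes of $\kk$-modules, that is of all complexes when $\kk$ is a field. In this case, $w=\qi$ and $\V[w^{-1}]$ is the derived $\infty$-category $\mathcal{D}(\kk)$. Notice that $\V^{\mathrm{op}}$ satisfies the same assumptions as $\V$.

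We embed $\V$ by Yoneda into the category $\hV$ of right dg $\V$-modules, with its projective model structure, and we set $\hD=\hV[\qi^{-1}]$. An exact sequence in $\hV$ whose quotient lies in $\V$ splits as a sequence of graded modules. Since $\V$ has cones, it is therefore closed under extensions.

\begin{definition}[Cofibrant diagram]\label{def:Cofibrant}
For $X\colon DK\to\V$ and $\sigma\in K_p$, let $\La_\sigma X$ be the colimit in $\hV$ of the $X(\sigma|S)$, for $\emptyset\neq S\subsetneq[p]$. The diagram $X$ is \emph{cofibrant} if all the maps $\La_\sigma X\to X(\sigma)$ are injective with cokernel in $\V$.
\end{definition}

In this case, fix $\sigma$ and let $W_T$ be the cokernel associated to $\sigma|T$. Graded splittings give, by induction on $S$, isomorphisms of graded objects
\begin{equation}\label{eq:Cells}
X(\sigma|S)\cong\bigoplus_{\emptyset\neq T\subset S}W_T\ ,
\end{equation}
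natural in $S$. On $W_T$, the differential is that of $W_T$ plus terms in the $W_{T'}$ with $T'\subsetneq T$. In particular, $\La_\sigma X$ lies in $\V$, and this only uses the condition on the proper faces of $\sigma$.

\begin{lemma}\label{lem:Tensor}
If $X$ is cofibrant, then so is $X^{\otimes n}$, for any $n\geqslant1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Cells}, the object $X(\sigma|S)^{\otimes n}$ is the sum of the $W_{T_1}\otimes\cdots\otimes W_{T_n}$ such that $T_1\cup\cdots\cup T_n\subset S$. Since $n\geqslant1$, this union is non-empty, so it is the smallest face on which the summand occurs. Hence $\La_\sigma(X^{\otimes n})$ is the sum of the terms with $T_1\cup\cdots\cup T_n\neq[p]$, each taken once, and it injects into $X(\sigma)^{\otimes n}$. Filtering by $|T_1|+\cdots+|T_n|$ exhibits the cokernel as a finite iterated extension of the remaining terms.
\end{proof}

We denote by $\Hom_K(U,Z)$ the complex of natural transformations between two diagrams $DK\to\hV$. By \cite[Proposition~1.3.4.25]{Lur17}, the localisation of the category of such diagrams at objectwise quasi-isomorphisms is $\Fun(DK,\hD)$. In particular, every functor $DK\to\hD$ is represented by a strict diagram. The category $DK$ is direct, so a cofibrant diagram $U$ is cofibrant in the projective model structure, where every object is fibrant. Therefore
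\begin{equation}\label{eq:Derived}
H_i\,\Hom_K(U,Z)\cong\pi_0\,\Map_{\Fun(DK,\hD)}(s^iU,Z)\ .
\end{equation}

\begin{lemma}\label{lem:Hom}
Let $K\to K'$ be a simplicial map and let $U,Z\colon DK'\to\V$, with $U$ cofibrant.
\begin{enumerate}
\item If $K\subset K'$, the restriction $\Hom_{K'}(U,Z)\to\Hom_K(U,Z)$ is surjective.
\item If $K\subset K'$ and if $Z\to Z'$ is an objectwise trivial fibration, the map
\[\Hom_{K'}(U,Z)\to\Hom_K(U,Z)\times_{\Hom_K(U,Z')}\Hom_{K'}(U,Z')\]
is a surjective quasi-isomorphism.
\item If $U$ and $Z$ are homotopical, then $H_i\,\Hom_{K'}(U,Z)\cong\pi_0\,\Map_{\Fun(K',\hD)}(s^iU,Z)$. So the restriction to $K$ is a quasi-isomorphism whenever $\Fun(K',\hD)\to\Fun(K,\hD)$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
To extend a natural transformation from $K$ to $K'$ is to extend it from $\La_\sigma U$ to $U(\sigma)$ for all $\sigma\notin K$, by increasing dimension. So, for any $Z\colon DK'\to\hV$, the restriction is the limit of a tower of surjections with kernels
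\[\prod_{\sigma\in K'_p\setminus K_p}\Hom\big(U(\sigma)/\La_\sigma U,Z(\sigma)\big)\ .\]
This proves (1). It also shows that the kernel $\Gamma(Z)$ of the restriction is an exact functor of $Z$, which is acyclic when $Z$ is objectwise acyclic. The map in (2) is then surjective, with acyclic kernel $\Gamma(\ker(Z\to Z'))$. Point (3) follows from \eqref{eq:Derived} and Lemma~\ref{lem:Last}.
\end{proof}

\section{Rectification for cofibrant props}\label{sec:Rect}

A \emph{cofibration} of dg props is a morphism with the left lifting property with respect to arity-wise surjective quasi-isomorphisms. A cofibrant properad generates a cofibrant prop with the same gebras, so this section applies to properads too. Exchanging inputs and outputs and replacing $\V$ by $\V^{\mathrm{op}}$ turns a left reduced prop into a right reduced one, and the category of gebras into its opposite. We may therefore assume that all props are \emph{right reduced}. We denote the initial one by $\I$.

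Let $\PP$ be cofibrant and let $\PP\geb$ be the category of $\PP$-gebras in $\V$ with their strict morphisms. For $X\colon DK\to\V$, we consider the right reduced prop $\End_X$ given by
\[\End_X(m,n)=\Hom_K\big(X^{\otimes n},X^{\otimes m}\big)\ ,\qquad n\geqslant1\ .\]
A lift of $X$ to $\PP\geb$ is the same thing as a morphism $\PP\to\End_X$.

\begin{definition}[Frames and resolutions]
A \emph{frame} on $K$ is a homotopical functor $DK\to\PP\geb$ whose underlying diagram is cofibrant. A \emph{resolution} of $Z\colon DK\to\PP\geb$ is a morphism $Y\to Z$ of diagrams of gebras which is an objectwise trivial fibration and such that the underlying diagram of $Y$ is cofibrant.
\end{definition}

Both notions are stable under pullback along simplicial maps, and a frame on $K$ amounts to compatible frames on its simplices. So the frames on $K$ are the maps $K\to\Fr(\PP)$, where $\Fr(\PP)$ is the simplicial set whose $p$-simplices are the frames on $\Delta^p$.

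\begin{lemma}\label{lem:Extension}
Let $K\subset K'$.
\begin{enumerate}
\item Let $Z\colon DK'\to\hV$ have values quasi-isomorphic to objects of $\V$. Any objectwise quasi-isomorphism $X\to Z|_K$ with cofibrant source extends to such a morphism over $K'$.
\item For $Z\colon DK'\to\PP\geb$, any resolution of $Z|_K$ extends to a resolution of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item We proceed by induction on the dimension of $\sigma\notin K$. Choose a quasi-isomorphism $b\colon B\to Z(\sigma)$ with $B$ in $\V$. As $\La_\sigma X$ lies in $\V$, the map $\La_\sigma X\to Z(\sigma)$ is homotopic to $bg$, for some $g\colon\La_\sigma X\to B$. Let $X(\sigma)$ be the mapping cylinder of $g$. The homotopy provides the required quasi-isomorphism $X(\sigma)\to Z(\sigma)$. When $Z(\sigma)$ lies in $\V$, we take $b=\id$ and we get a trivial fibration.

\item Extend the underlying morphism $q\colon Y\to Z$ by (1). Let $\End_q$ be the prop of pairs $(\varphi,\psi)\in\End_Y\times\End_Z$ such that $q^{\otimes m}\varphi=\psi q^{\otimes n}$. The given structures define a morphism from $\PP$ to the target of
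\[\End_q\to\End_{q|K}\times_{\End_{Z|K}}\End_Z\ .\]
In arity $(m,n)$ with $n\geqslant 1$, this map is a base change of the map of Lemma~\ref{lem:Hom}~(2) associated to $U=Y^{\otimes n}$, which is cofibrant by Lemma~\ref{lem:Tensor}, and to $q^{\otimes m}$. So it is a surjective quasi-isomorphism, and the morphism lifts since $\PP$ is cofibrant.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:Quasi}
The simplicial set $\Fr(\PP)$ is an $\infty$-category. An edge $Y$ is an equivalence if and only if $Y(0)\to Y(01)$ is a weak equivalence. Any cofibration $\PP\to\PP'$ induces an isofibration $\Fr(\PP')\to\Fr(\PP)$.
\end{proposition}

\begin{proof}
Let $J$ be the contractible groupoid on two objects. Let $K\subset K'$ be an inner horn inclusion, or $\Delta^1\subset J$, or $\{0\}\subset J$. In each case, $\Fun(K',\hD)\to\Fun(K,\hD)$ is fully faithful. By Lemmas~\ref{lem:Tensor} and~\ref{lem:Hom}, the map $\End_X\to\End_{X|K}$ is a surjective quasi-isomorphism, for any $X\colon K'\to\Fr(\I)$. Hence $\Fr(\PP')\to\Fr(\PP)$ and $\Fr(\PP)\to\Fr(\I)$ have the right lifting property with respect to $K\subset K'$.

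Let now $X\colon K\to\Fr(\I)$ be either an inner horn, with $K'$ the simplex, or an edge such that $X(0)\to X(01)$ is a weak equivalence, with $K'=J$. The associated functor $K\to\hD$ extends to $K'$, which has the same vertices. Represent the composite of this extension with $\lambda$ by a strict diagram $Z\colon DK'\to\hV$. By \eqref{eq:Derived}, there is an objectwise quasi-isomorphism $X\to Z|_K$. Lemma~\ref{lem:Extension}~(1) extends $X$ to a cofibrant diagram quasi-isomorphic to $Z$, thus to a frame on $K'$.

Together, these two paragraphs show that $\Fr(\PP)$ is an $\infty$-category, that the edges of the statement are equivalences, and that cofibrations induce isofibrations. Conversely, the tautological frame induces a functor $\Fr(\PP)\to\hD$ by Lemma~\ref{lem:Last}. It sends an edge $Y$ to $Y(0)\to Y(01)\simeq Y(1)$, which must be invertible if $Y$ is.
\end{proof}

We denote by $R\colon D\,\Fr(\PP)\to\PP\geb$ the tautological frame.

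\begin{proposition}\label{prop:Frames}
The zig-zag $\Fr(\PP)\xleftarrow{\lambda}D\,\Fr(\PP)\xrightarrow{R}\PP\geb$, which is natural in $\PP$, induces an equivalence $\Fr(\PP)\simeq\PP\geb\,[w^{-1}]$.
\end{proposition}

\begin{proof}
We write $H=\Fr(\PP)$ and $\G=\PP\geb$, and we denote by $\gamma\colon\G\to\G[w^{-1}]$ the localisation functor. By Lemma~\ref{lem:Last}, there is a functor $\Phi\colon H\to\G[w^{-1}]$ such that $\Phi\lambda_H\simeq\gamma R$.

\smallskip

\emph{Step 1. Let $Z_0\to Z_1$ be an objectwise weak equivalence between homotopical functors $DK\to\G$. Then any resolutions $Y_0$ of $Z_0$ and $Y_1$ of $Z_1$ define equivalent functors $K\to H$.}
Indeed, $Z_0\to Z_1$ is a functor $DK\times[1]\to\G$. Precomposing it with $(D\,\mathrm{pr}_1,\lambda\circ D\,\mathrm{pr}_2)$ gives a homotopical functor $Z$ on $D(K\times\Delta^1)$. By Lemma~\ref{lem:Extension}~(2), the resolution $Y_0\sqcup Y_1$ over $K\times\partial\Delta^1$ extends to a resolution of $Z$. This is a natural transformation $K\times\Delta^1\to H$. Its components are equivalences by Proposition~\ref{prop:Quasi}, since the maps $Z_0(x)\to Z_1(s_0x)$ are weak equivalences.

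\smallskip

\emph{Step 2. A right inverse.}
Choose a resolution $Q$ of $\lambda_\G\colon D\G\to\G$. It is a frame, so $Q=R\circ D\Psi$ for a functor $\Psi\colon\G\to H$. By Proposition~\ref{prop:Quasi}, $\Psi$ inverts the weak equivalences, and so $\Psi\simeq\overline{\Psi}\gamma$. We have
\[\Phi\Psi\lambda_\G=\Phi\lambda_H\circ D\Psi\simeq\gamma Q\simeq\gamma\lambda_\G\ .\]
Lemma~\ref{lem:Last} gives $\Phi\Psi\simeq\gamma$, that is $\Phi\overline{\Psi}\simeq\id$.

\smallskip

\emph{Step 3. It is a left inverse.}
Since $\overline{\Psi}\Phi\lambda_H\simeq\Psi R$, it is enough to prove that $\Psi R\simeq\lambda_H$ as functors $K\to H$, where $K=DH$. The first one classifies the frame $Q\circ DR$, which is a resolution of $R\circ\lambda_K$. The second one classifies the frame $R\circ D\lambda_H$, which is a resolution of itself.

The functors $\lambda_K,D\lambda_H\colon DK\to DH$ send a chain $\sigma_0\to\cdots\to\sigma_r$, with $\sigma_r\in H_p$, respectively to $\sigma_r$ and to $a^*\sigma_r$, where $a\colon[r]\to[p]$ records the positions of the last vertices. Order the set $[p]\sqcup[r]$ so that $b=(\id,a)\colon[p]\sqcup[r]\to[p]$ is non-decreasing: in each fibre, put first the element of $[p]$ and then the elements of $[r]$ in their order. The ordered set attached to a subchain is a subset of this one, with the induced order. So the assignment $b^*\sigma_r$ defines a functor $\mu\colon DK\to DH$, with natural transformations
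\[\lambda_K\longrightarrow\mu\longleftarrow D\lambda_H\ .\]
They are marked because $a(r)=p$, so $R$ sends them to objectwise weak equivalences. It remains to choose a resolution of $R\mu$ and to apply Step~1 twice.
\end{proof}

In particular, any functor $x\colon K\to\V[w^{-1}]$ is represented by a frame $X\colon K\to\Fr(\I)$, and we set $\mathrm{REnd}_x=\End_X$. By Lemmas~\ref{lem:Tensor} and~\ref{lem:Hom}~(3), its component of arity $(m,n)$, for $n\geqslant1$, computes the coherent natural transformations $x^{\otimes n}\to x^{\otimes m}$. Recall that the mapping space of dg props is $\Map(\PP,E)=\Hom(\PP,E_\bullet)$, where $E_\bullet$ is a simplicial resolution of $E$. This means that $E_0=E$, that the maps $E_0\to E_p$ are quasi-isomorphisms, and that the matching maps are surjective.

\begin{theorem}\label{thm:Universal}
Let $\PP$ be a half-reduced cofibrant dg prop. For any simplicial set $K$, the fibre of the forgetful functor
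\[\Fun\big(K,\PP\geb\,[w^{-1}]\big)\to\Fun\big(K,\V[w^{-1}]\big)\]
over a diagram $x$ is equivalent to $\Map(\PP,\mathrm{REnd}_x)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:Quasi} and~\ref{prop:Frames}, this functor is modelled by the isofibration $\Fun(K,\Fr(\PP))\to\Fun(K,\Fr(\I))$. Its fibre over $X$ is $\Hom(\PP,E_\bullet)$, where $E_p$ is the endomorphism prop of the pullback of $X$ to $K\times\Delta^p$. The $p$-th matching map is the restriction to $K\times\partial\Delta^p$, which is surjective by Lemma~\ref{lem:Hom}~(1). The map $E_0\to E_p$ is a quasi-isomorphism by Lemma~\ref{lem:Hom}~(3), since $\Fun(K,\hD)\to\Fun(K\times\Delta^p,\hD)$ is fully faithful.
\end{proof}

\begin{corollary}\label{cor:Descent}
On cofibrant right (respectively left) reduced props, the functor $\PP\mapsto\PP\geb\,[w^{-1}]$ sends pushouts along cofibrations to pullbacks of $\infty$-categories, and transfinite composites of cofibrations to limits.
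\end{corollary}

\begin{proof}
A gebra structure on a given diagram $X$ is a morphism to $\End_X$, so $\Fr$ sends connected colimits to strict limits. The limits in question are homotopy limits by Proposition~\ref{prop:Quasi}.
\end{proof}

\begin{remark}
The localisation can thus be computed one cell of $\PP$ at a time. For coalgebras over a field, such an induction on cells is the strategy of \cite{PRY26}.
\end{remark}

\section{The localisation theorem}\label{sec:Loc}

From now on, $\kk$ is a field of characteristic $0$, $\V=\Ch$ is the category of complexes, $\C=\I\oplus\oC$ is a conilpotent dg coproperad, and $\G=\Omega\C\geb$. We write the proofs for $\C$ right reduced. They apply word for word to $\Ch^{\mathrm{op}}$, which gives the left reduced case.

We recall the following from \cite[Section~3]{HLV19} and \cite[Section~1.1]{HLV25}. A gebra structure is an equivariant map $\alpha\colon\oC\to\End_A$ of degree $-1$, and an \emph{$\infty$-morphism} $(A,\alpha)\rightsquigarrow(B,\beta)$ is an equivariant map $f\colon\C\to\End^A_B$ of degree $0$, where $\End^A_B(m,n)=\Hom(A^{\otimes n},B^{\otimes m})$. They are subject to
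\begin{equation}\label{eq:MC}
\partial\alpha+\alpha\star\alpha=0\qquad\text{and}\qquad\partial f=f\rhd\alpha-\beta\lhd f\ .
\end{equation}
The operations $\star$, $\rhd$, $\lhd$, and the composite $\circledcirc$ of $\infty$-morphisms, consist in decomposing an element of $\C$ along connected graphs and composing the images of the pieces. The \emph{first component} of $f$ is $f_0=f(\id)$. When it is an isomorphism, $f$ is invertible \cite[Theorem~3.22]{HLV19}. The strict morphisms $j$ are the ones which vanish on $\oC$, and they satisfy $(f\circledcirc j)(c)=f(c)\,j^{\otimes n}$.

These formulas make sense with coefficients in any commutative dg algebra, for instance in the algebra $\Omega_\ell$ of polynomial forms on the $\ell$-simplex.

\begin{definition}[Simplicial category of gebras]\label{def:simplicial}
The category $\G_\ell$ has the same objects as $\G$. Its morphisms are the equivariant maps $f\colon\C\to\End^A_B\otimes\Omega_\ell$ of degree $0$ which satisfy \eqref{eq:MC}. Such a morphism is a \emph{weak equivalence} if the class of $f_0$ in $H_0(\Hom(A,B)\otimes\Omega_\ell)\cong\Hom(HA,HB)_0$ is invertible.
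\end{definition}

This is the construction of \cite{HLV25}, with one choice made explicit: we complete the tensor product with $\Omega_\ell$ by placing it in the target. We have $\G\subset\G_0\subset\G_\ell$. The category $\G_0$ is $\infty\textrm{-}\Omega\C\geb$, and its weak equivalences are the $\infty$-quasi-isomorphisms.

We will solve \eqref{eq:MC} by the usual obstruction argument. Between two consecutive steps of the coradical filtration, insert the elements of the larger one whose differential lies in the smaller one. This gives an exhaustive filtration $0=\F_0\subset\F_1\subset\cdots$ of $\oC$ such that the differential and the non-trivial decompositions of an element of $\F_r$ only involve $\I\oplus\F_{r-1}$. Choose equivariant complements $\F_r=\F_{r-1}\oplus N_r$, regarded with zero differential. The functors $\Hom_\Sy(N_r,-)$ are exact and $\Omega\C$ is cofibrant.

Suppose that $\alpha$, $\beta$, and $f$ are defined and satisfy \eqref{eq:MC} on $\I\oplus\F_{r-1}$. The equations for their restrictions to $N_r$ read
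\begin{equation}\label{eq:Step}
\partial\alpha=u_\alpha\ ,\qquad\partial\beta=u_\beta\ ,\qquad\partial f-f_0\alpha+\beta f_0=v\ .
\end{equation}
Here $(f_0\alpha)(c)=f_0^{\otimes m}\alpha(c)$ and $(\beta f_0)(c)=\beta(c)f_0^{\otimes n}$, while $u_\alpha$, $u_\beta$, and $v$ are sums of composites, along connected graphs, of values already given. They satisfy
\begin{equation}\label{eq:Cycle}
\partial u_\alpha=0\ ,\qquad\partial u_\beta=0\ ,\qquad\partial v=-f_0u_\alpha+u_\beta f_0\ .
\end{equation}
Indeed, \eqref{eq:MC} defines the differential of the quasi-free $2$-coloured properad which encodes $\infty$-morphisms \cite[Section~1.2]{HLV25}. The relation $d^2=0$ on the generators $N_r$ is \eqref{eq:Cycle}, and it takes place in the sub-properad on which our data are defined.

\begin{lemma}\label{lem:Cone}
Let $S\mapsto X_S$ be a diagram of complexes on the non-empty subsets of $[p]$, cofibrant in the sense of Definition~\ref{def:Cofibrant}, and let $X=X_{[p]}$. Suppose given:
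\begin{itemize}
\item gebra structures $\rho_S$ on the $X_S$, for $S\neq[p]$, making the maps between them strict;
\item a gebra $(B,\beta)$ and compatible morphisms $\varepsilon_S\colon X_S\rightsquigarrow B$ in $\G_\ell$, for $S\neq[p]$;
\item a cycle $q\in\Hom(X,B)\otimes\Omega_\ell$ of degree $0$, with invertible class, which extends their first components.
\end{itemize}
Then there exist a gebra structure $\rho$ on $X$ making the maps $j_S\colon X_S\to X$ strict, and a morphism $\varepsilon\colon X\rightsquigarrow B$ in $\G_\ell$ with first component $q$ such that $\varepsilon\circledcirc j_S=\varepsilon_S$.
\end{lemma}

\begin{proof}
Assume that $\rho$ and $\varepsilon$ are constructed on $\I\oplus\F_{r-1}$. For a family $U=(U_n)_{n\geqslant1}$ of complexes with $\Sy_n$-actions, let $M(U)$ be the mapping cone of the composition with $q^{\otimes m}$:
\[\Hom_\Sy\big(N_r,\Hom(U_n,X^{\otimes m})\big)\to\Hom_\Sy\big(N_r,\Hom(U_n,B^{\otimes m})\otimes\Omega_\ell\big)\ .\]
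We write its differential as $d(\rho,\varepsilon)=(-\partial\rho,\partial\varepsilon-q\rho)$. This complex is acyclic, because $\kk\to\Omega_\ell$ is a quasi-isomorphism and $q^{\otimes m}$ is an $\Omega_\ell$-linear homotopy equivalence.

Let $M$ correspond to $U_n=X^{\otimes n}$ and let $M'$ correspond to $U_n=\mathrm{colim}_{S\neq[p]}X_S^{\otimes n}$. By Lemma~\ref{lem:Tensor}, whose proof only involves the subsets of $[p]$, the restriction $M\to M'$ is surjective. So its kernel is acyclic.

The equations \eqref{eq:Step} say that $d(\rho,\varepsilon)=z$, where $z=(-u_\rho,v-\beta q)$ is a cycle of $M$ by \eqref{eq:Cycle}. The pairs $(j_S\rho_S,\varepsilon_S)$ are compatible, so they define an element $y'\in M'$. By the induction hypothesis, $j_S$ commutes with the operations coming from $\F_{r-1}$ and carries $\varepsilon$ to $\varepsilon_S$ there. Hence the equations \eqref{eq:Step} satisfied by $(\rho_S,\varepsilon_S)$ say that $dy'$ is the restriction of $z$. Lift $y'$ to $y\in M$. Then $z-dy$ is a cycle of the kernel, so it is equal to $dy''$ with $y''$ in the kernel. The element $y+y''$ is the required pair $(\rho,\varepsilon)$ on $N_r$.
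\end{proof}

\begin{proposition}\label{prop:Level}
For any $\ell\geqslant0$, the functor $\G[\qi^{-1}]\to\G_\ell[w^{-1}]$ is an equivalence.
\end{proposition}

\begin{proof}
We first construct a diagram of \emph{strict} morphisms $Y\colon D\G_\ell\to\G$, with cofibrant underlying diagram, and a natural weak equivalence $\varepsilon\colon Y\rightsquigarrow\lambda$ in $\G_\ell$. On $D\G$, we take a resolution of $\lambda_\G$, given by Lemma~\ref{lem:Extension}. So $\varepsilon$ is strict there.

We treat the other simplices $\sigma$ by increasing dimension. Let $B=\lambda(\sigma)$. The morphisms
\[\varepsilon_S=\lambda(\sigma|S\to\sigma)\circledcirc\varepsilon_{\sigma|S}\colon Y(\sigma|S)\rightsquigarrow B\]
are compatible, and their first components define a cycle $q'\in\Hom(L,B)\otimes\Omega_\ell$, where $L=\La_\sigma Y$. Let $\mathrm{ev}\colon\Omega_\ell\to\kk$ be the evaluation at a vertex. Let $X$ be the mapping cylinder of $\mathrm{ev}(q')$, with its projection $q''\colon X\to B$. The map
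\[\Hom(X,B)\otimes\Omega_\ell\to\big(\Hom(L,B)\otimes\Omega_\ell\big)\times_{\Hom(L,B)}\Hom(X,B)\]
is surjective with acyclic kernel $\Hom(X/L,B)\otimes\ker(\mathrm{ev})$. So $(q',q'')$ lifts to a cycle $q$, whose class is that of the quasi-isomorphism $q''$. Lemma~\ref{lem:Cone} now provides $Y(\sigma)=(X,\rho)$ and $\varepsilon_\sigma$.

By the two-out-of-three property, $Y$ sends a morphism to a quasi-isomorphism whenever $\lambda$ sends it to a weak equivalence. So Lemma~\ref{lem:Last} gives a functor $\Theta\colon\G_\ell\to\G[\qi^{-1}]$ such that $\Theta\lambda\simeq\gamma Y$. It inverts the weak equivalences, since every morphism of $\G_\ell$ lies in the image of $\lambda$.

Consider the composites
\[\G_\ell\xrightarrow{\Theta}\G[\qi^{-1}]\to\G_\ell[w^{-1}]\qquad\text{and}\qquad\G\to\G_\ell\xrightarrow{\Theta}\G[\qi^{-1}]\ .\]
After precomposition with $\lambda$, they are equivalent to the localisation functors: the first one by $\varepsilon$ and the second one by the strict restriction of $\varepsilon$ to $D\G$. By Lemma~\ref{lem:Last}, they are themselves equivalent to the localisation functors. So $\Theta$ induces an inverse.
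\end{proof}

\begin{lemma}\label{lem:Kan}\leavevmode
\begin{enumerate}
\item The first component $\G_\bullet(A,B)\to Z_0(\Hom(A,B)\otimes\Omega_\bullet)$ is a Kan fibration between Kan complexes.
\item Any $\infty$-quasi-isomorphism is invertible in the category $\pi_0(\G_\bullet)$.
\end{enumerate}
\end{lemma}

The Kan property and point (2) are already in \cite{HLV25}. We give proofs for the present definition.

\begin{proof}\leavevmode
\begin{enumerate}
\item The target is a simplicial vector space. A horn in the source is a solution to \eqref{eq:MC} with coefficients in the forms $\Omega(\Lambda^\ell_i)$ on the horn. Given an extension of its first component, we have to solve $\partial f=v+f_0\alpha-\beta f_0$ on each $N_r$, with prescribed restriction. The right-hand side is a cycle by \eqref{eq:Cycle} and $\Omega_\ell\to\Omega(\Lambda^\ell_i)$ is a surjective quasi-isomorphism. So there is a solution.

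\item Let $(A,\alpha)$ be a gebra with homology $H$. Choose chain maps $i\colon H\to A$ and $\pi\colon A\to H$ and a homotopy $h$ such that $\pi i=\id$, $\partial h=\id-i\pi$, $hi=0$, and $\pi h=0$. The map $\End_H\to\End_A$, $\varphi\mapsto i^{\otimes m}\varphi\,\pi^{\otimes n}$, is a quasi-isomorphism which preserves the composites along connected graphs. So any structure $\alpha_H$ on $H$ induces a structure $\alpha'=i\alpha_H\pi$ on $A$.

We construct $\alpha_H$ together with an $\infty$-isotopy $f\colon(A,\alpha')\rightsquigarrow(A,\alpha)$. On $N_r$, the equations say that $(\alpha_H,f)$ bounds $(-u_{\alpha_H},v-\alpha)$ in the cone of $\Hom_\Sy(N_r,\End_H)\to\Hom_\Sy(N_r,\End_A)$. This element is a cycle by \eqref{eq:Cycle} and the cone is acyclic, so the induction goes through.

The maps $i$ and $\pi$ are strict morphisms between $(H,\alpha_H)$ and $(A,\alpha')$. The cycle $\phi=i\pi+\partial(th)$, where $t$ is the coordinate in $\Omega_1$, satisfies $\phi i=i$ and $\pi\phi=\pi$. So it commutes with $\alpha'$ and defines a path from $i\pi$ to $\id$ in $\G_\bullet$. Therefore, in $\pi_0(\G_\bullet)$, every gebra is isomorphic to a gebra with zero differential. An $\infty$-quasi-isomorphism between two such gebras has an invertible first component, so it is invertible.\qedhere
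\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:Loc}
For any conilpotent dg coproperad $\C$, the canonical functors
\[
\Omega\C\geb\,[\qi^{-1}]\longrightarrow
\infty\textrm{-}\Omega\C\geb\,[\infty\textrm{-}\qi^{-1}]\longrightarrow\N(\G_\bullet)
\]
are equivalences of $\infty$-categories.
\end{theorem}

\begin{proof}
The first one is the case $\ell=0$ of Proposition~\ref{prop:Level}. For the composite, we follow an argument going back to Dwyer and Kan \cite{DK80}. The coherent nerve of a category enriched in Kan complexes is the colimit, in $\infty$-categories, of the simplicial diagram formed by its categories of $\ell$-simplices, see \cite[Section~1.3.4]{Lur17}. So, for any $\infty$-category $\mathcal{E}$,
\[\Fun(\N(\G_\bullet),\mathcal{E})\simeq\lim_{\ell\in\Delta}\Fun(\G_\ell,\mathcal{E})\ .\]
A morphism of $\G_\ell$ is sent in $\pi_0(\G_\bullet)$ to the class of any of its vertices. So weak equivalences are sent to isomorphisms, by Lemma~\ref{lem:Kan}~(2). The limit is therefore unchanged if we replace each term by its full subcategory $\Fun(\G_\ell[w^{-1}],\mathcal{E})$. By Proposition~\ref{prop:Level}, the restriction to $\G$ is an equivalence from this new cosimplicial diagram to the constant one with value $\Fun(\G[\qi^{-1}],\mathcal{E})$. Since $\Delta$ is weakly contractible, this value is the limit.
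\end{proof}

\begin{corollary}
The Kan complexes $\G_\bullet(A,B)$ are the mapping spaces of the Dwyer--Kan localisation of the category of $\Omega\C$-gebras and strict morphisms. In particular, the morphisms of its ordinary localisation are in bijection with the homotopy classes of $\infty$-morphisms.
\end{corollary}

\begin{proof}
Take mapping spaces and then connected components in Theorem~\ref{thm:Loc}.
\end{proof}

\section{Deligne $\infty$-groupoid of homotopy gebras}

The \emph{Deligne $\infty$-groupoid} \cite{Hin97} of the pro-nilpotent dg Lie algebra $\g_{\C,A}=\Hom_\Sy(\oC,\End_A)$ is
\[\MC_\bullet(\g_{\C,A})=\MC\big(\Hom_\Sy(\oC,\End_A\otimes\Omega_\bullet)\big)\cong\Hom_{\mathrm{dg\ properads}}(\Omega\C,\End_A\otimes\Omega_\bullet)\ .\]
Since $\End_A\otimes\Omega_\bullet$ is a simplicial resolution, it is the mapping space $\Map(\Omega\C,\End_A)$.

\begin{definition}[Simplicial groupoid of $\infty$-isotopies]
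We denote by $\Iso_\bullet(A)\subset\G_\bullet$ the simplicial subcategory made up of the gebra structures on $A$ and of the morphisms with first component $\id_A$.
\end{definition}

By \eqref{eq:CV}, the category $\Iso_0(A)$ is the Deligne groupoid of $\g_{\C,A}$.

\begin{theorem}\label{thm:Deligne}
For any conilpotent dg coproperad $\C$ and any chain complex $A$, there are equivalences of $\infty$-groupoids
\[
\MC_\bullet(\g_{\C,A})\ \simeq\ \N\big(\Iso_\bullet(A)\big)\ \simeq\
\Omega\C\geb\,[\qi^{-1}]\times_{\mathcal{D}(\kk)}\{A\}\ .
\]
\end{theorem}

\begin{proof}
Let $\Ch_\bullet$ be the simplicial category associated to $\C=\I$. By Theorem~\ref{thm:Loc}, applied to $\C$ and to $\I$, the forgetful functor is modelled by $\N(\G_\bullet)\to\N(\Ch_\bullet)$. This map is an inner fibration by Lemma~\ref{lem:Kan}~(1) and \cite[Proposition~2.4.1.10]{Lur09}. The case $p=\ell=0$ of Lemma~\ref{lem:Cone} lifts any quasi-isomorphism from a complex to a gebra to an $\infty$-quasi-isomorphism, which is an equivalence by Lemma~\ref{lem:Kan}~(2). So the map is an isofibration and its strict fibre $\N(\Iso_\bullet(A))$ is the homotopy fibre.

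On the other hand, Theorem~\ref{thm:Universal} for $K=\Delta^0$ identifies this fibre with $\Map(\Omega\C,\End_X)$, where $q\colon X\to A$ is a resolution of the constant diagram on $D\Delta^0$. For $n\geqslant1$, the complex $\End_q(m,n)$ is the pullback of
\[\Hom_{\Delta^0}(X^{\otimes n},X^{\otimes m})\longrightarrow\Hom_{\Delta^0}(X^{\otimes n},A^{\otimes m})\longleftarrow\Hom(A^{\otimes n},A^{\otimes m})\ .\]
The left-hand map is a surjective quasi-isomorphism by Lemma~\ref{lem:Hom}~(2), and the right-hand map is a quasi-isomorphism by Lemma~\ref{lem:Hom}~(3). So $\End_X\leftarrow\End_q\to\End_A$ are quasi-isomorphisms in these arities. We get $\Map(\Omega\C,\End_X)\simeq\Map(\Omega\C,\End_A)=\MC_\bullet(\g_{\C,A})$.
\end{proof}

\begin{remark}
The fundamental groupoid of the fibre is thus the quotient of the Deligne groupoid \eqref{eq:CV} by the homotopies between $\infty$-isotopies.
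\end{remark}

The half-reducedness hypothesis enters our arguments through Lemma~\ref{lem:Tensor}, which fails for $n=0$. The following example shows that the conclusions fail with it.

\begin{proposition}\label{prop:Counter}
Let $\PP$ be the free properad, with zero differential, on a generator $\eta$ of arity $(1,0)$ and degree $0$ and a generator $\theta$ of arity $(0,1)$ and degree $-1$. It is cofibrant, but the fibre of $\PP\geb\,[\qi^{-1}]\to\mathcal{D}(\kk)$ over $\kk$ is not equivalent to $\Map(\PP,\End_\kk)$.
\end{proposition}

\begin{proof}
We have $\Map(\PP,\End_\kk)=Z_0(\Omega_\bullet)\times Z_{-1}(\Omega_\bullet)\simeq\kk\times K(\kk,1)$. So all its components have fundamental group $\kk$.

Any gebra satisfies $\theta(\eta)=0$, for degree reasons. Hence the gebra $E=(\kk,\eta=1,\theta=0)$ is initial in $\PP\geb$. The corresponding adjunction with the one-point category preserves quasi-isomorphisms, so it descends to the localisation, where $E$ is still initial. In particular, its space of automorphisms is contractible. Let $\mathcal{F}$ be the maximal $\infty$-groupoid of the fibre. In the exact sequence
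\[\pi_2\big(\mathcal{D}(\kk)^\simeq,\kk\big)\longrightarrow\pi_1(\mathcal{F},E)\longrightarrow\pi_1\big(\PP\geb\,[\qi^{-1}]^\simeq,E\big)\ ,\]
the last group is thus trivial, and the first one is $H_1\Hom(\kk,\kk)=0$. So $\mathcal{F}$ has a simply connected component.
\end{proof}

\begin{remark}
This properad is the cobar construction on two primitive elements, so the example applies to both Theorem~\ref{thm:Universal} and Theorem~\ref{thm:Deligne}. Its gebras are the factorisations of the zero map $\kk\to s\kk$. They form a model category, so the nerve of their quasi-isomorphisms is the maximal $\infty$-groupoid of the localisation \cite{DK80}. Such props must therefore also be excluded from \cite[Theorem~0.1]{Yal15}, where half-reducedness is only assumed in positive characteristic.
\end{remark}

\end{document}
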